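# Deformations and the extension property of meromorphic mappings

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the Hartogs-type extension property for meromorphic mappings is neither open nor closed in holomorphic families of compact complex manifolds, already for threefolds. This answers two questions of Ivashkovich. In higher dimensions the set of fibers having the property can be any basic closed semialgebraic set. The manifolds used for this are solvmanifolds, and their universal covers need not be Stein.

## 0. Introduction.

The aim of this paper is to find out how the extendability of meromorphic mappings depends on the complex structure of the target.

Meromorphic mappings are taken in the sense of Remmert. The graph is therefore proper over the domain, and compact sets have compact images. By a *family* we mean a proper holomorphic submersion. For $k\ge2$ and $0<r<1$ write $z=(z',z_k)$ and put
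$$H^k(r)=\{z\in\Delta^k:\ \|z'\|<r\ \text{ or }\ |z_k|>1-r\},\tag{0.1}$$
where $\|\cdot\|$ is the polydisk norm.

**Definition.** *A complex manifold $X$ has property $(E_k)$ if every meromorphic mapping $H^k(r)\to X$ extends meromorphically to $\Delta^k$. It has property $(E)$ if it has $(E_k)$ for all $k$.*

Adding a dummy variable shows that $(E_{k+1})$ implies $(E_k)$. By the argument of [Sh], property $(E)$ is equivalent to extendability from domains in Stein manifolds to their envelopes of holomorphy, see [Iv-2]. The following is known.

1. *Compact Kähler manifolds have $(E)$*, see [Iv-1].
2. *So does every compact manifold whose complex structure is tamed by a closed 2-form*, see [Iv-3], Corollary 3. This is an open condition in families.
3. *There is a compact threefold with $(E_2)$ but without $(E_3)$*, see [Iv-2].

Ivashkovich asked the following about a family $\{X_t\}$ over a disk ([Iv-4], Questions 4.1 and 4.2).

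**Question A.** *If all $X_t$ with $t\ne0$ have $(E)$, does $X_0$ have it?*

**Question B.** *If $X_0$ has $(E)$, does $X_t$ have it for small $t$?*

Both answers are negative. Our first theorem builds on the example in 3. There an end is closed up by a monomial contraction whose matrix has a dominant real eigenvalue with an irrational eigendirection. A mapping is lifted to the cyclic cover and extended into a larger space, and one checks that the extension never reaches the part which is missing from the cover. In §1 we keep this scheme and let the missing part move with a parameter.

**Theorem 1.** *For every $n\ge3$ there is a family of compact $n$-folds over a disk such that $X_0$ has $(E_k)$ for all $k<n$, while no $X_t$ with $t\ne0$ has $(E_2)$.*

Here the missing part is a point, so $(E_n)$ always fails. To reach property $(E)$ itself we take a solvmanifold, built with an eigenvalue of the matrix of [Iv-2], whose cover omits a half-space, and then bend the boundary.

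**Theorem 2.** *Let $\alpha_1,\beta_1,\dots,\alpha_p,\beta_p$ be holomorphic functions on a complex manifold $T$, and put $\kappa=\operatorname{Re}\sum\alpha_j\bar\beta_j$. There is a family $\{X_t\}_{t\in T}$ of compact manifolds of dimension $3p+8$, each covered by a contractible domain in $\mathbb C^{3p+8}$, such that:*

*(a) if $\kappa(t)\ge0$, then $X_t$ has $(E)$;*

*(b) if $\kappa(t)<0$, then $X_t$ does not have $(E_2)$. More precisely, some holomorphic mapping $\{\operatorname{Im}w<|z|^2\}\to X_t$ extends meromorphically across no boundary point of this domain in $\mathbb C^2$.*

For $\kappa=-|t|^2$ only the central fiber has $(E)$. Every real polynomial on $\mathbb C^d$ is a function $\kappa$ as above, and a product has $(E)$ exactly when its factors do. So every set $\{P_1\ge0,\dots,P_m\ge0\}\subset\mathbb C^d$, with real polynomials $P_j$, is the set of fibers with $(E)$ in some family.

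**Theorem 3.** *There are two families of compact threefolds over a disk with the following properties.*

*(a) In the first, all $X_t$ with $t\ne0$ have $(E)$, and $X_0$ does not have $(E_2)$.*

*(b) In the second, $X_0$ has $(E)$, and $X_{t_j}$ does not have $(E_2)$ for a sequence $t_j\to0$.*

**Remarks.** 1. The manifolds of Theorem 2 contain neither rational curves nor spherical shells. Kato's example with a real hypersurface of singular points [Ka-2] contains lines.

2. These manifolds are solvmanifolds with left-invariant complex structures. So Theorem 2(b) also disproves the conjecture in [Ha] that such structures on simply connected unimodular solvable groups are Stein. Nakamura's deformations with non-Stein universal cover [Na] are not left-invariant.

3. The gluing in §1 and its deformation to modified Hopf manifolds are due to Kato [Ka-1]. Its toric form is studied in [IOPR]. The use of a number field in §2 goes back to [In] and [O-T]. Elliptic bundles over K3 surfaces, used in §3, appear in [G-P].

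4. We do not treat Question A under the extra hypothesis that the $X_t$ are Kähler, nor Question B under the extra hypothesis that $X_0$ is Moishezon.

**Table of content.**

1. *Monomial contractions.* 1.1. Lifting to coverings. 1.2. Construction of the family. 1.3. The central fiber. 1.4. The other fibers.
2. *Bending a half-space.* 2.1. The group. 2.2. The domains. 2.3. Proof of Theorem 2.
3. *Threefolds.* 3.1. A criterion. 3.2. Failure of closedness. 3.3. Failure of openness.

## 1. Monomial contractions.

*1.1. Lifting to coverings.*

**Lemma 1.1.1.** *Let $\tilde X\to X$ be a covering and $D$ a simply connected complex manifold. Every meromorphic mapping $f:D\to X$ lifts to a meromorphic mapping $\tilde f:D\to\tilde X$.*

*Proof.* Let $\hat D$ be a resolution of the graph of $f$. It is a proper modification of the manifold $D$, hence simply connected. So $\hat D\to X$ lifts to $\tilde X$. The resulting map $\hat D\to D\times\tilde X$ is proper, and its image is the graph of $\tilde f$. q.e.d.

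Hartogs figures are simply connected, so the lemma applies to them. All our coverings are regular, and we obtain the following test.

$(*)$ *Let $f$ be a meromorphic mapping of a punctured ball in $\mathbb C^k$, $k\ge 2$, into $X$. If a lift of $f$ leaves every compact set along a sequence tending to the center, then $X$ does not have $(E_k)$.*

Indeed, $(E_k)$ would extend $f$ to the center, and the lift of the extension would have relatively compact image near the center.

To prove $(E_k)$ it suffices to extend a given mapping from slightly smaller figures $H'\Subset H^k(r)$ to their polydisks, since these polydisks exhaust $\Delta^k$.

*1.2. Construction of the family.*

Fix $n\ge3$ and a matrix $A=(a_{ij})\in GL(n,\mathbb Z)$ with positive entries and irreducible characteristic polynomial. A high power of the companion matrix of $x^n-x-1$ will do. This polynomial is irreducible [Se] and its companion matrix is primitive. Its largest root strictly dominates the other roots, so all powers of that root have degree $n$.

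Let $Q=\mathbb R^n_{\ge0}$ and let $v\in Q$ be the Perron eigenvector of $A$. The cones $A^NQ$ decrease to the ray $\mathbb R_{\ge0}v$. The smallest rational subspace containing $v$ is $A$-invariant, so it is all of $\mathbb R^n$. Therefore
$$\Lambda\cap A^NQ=\{0\}\quad\text{for every proper rational subspace }\Lambda\text{ and all }N\ge N(\Lambda).\tag{1.2.1}$$

Choose a unimodular fan with support $Q$ whose cones include $AQ$ and all proper faces of $Q$. To get one, cut $AQ\subset Q$ by a rational affine hyperplane, obtaining two nested simplices. Place the inner vertices at height $0$ and the outer ones at height $1$, and take the lower convex hull. Then refine the resulting fan without touching its unimodular cones ([CLS], Theorem 11.1.9).

This fan defines a modification $\pi:Y\to\mathbb C^n$ which is biholomorphic over $\mathbb C^n\setminus\{0\}$. The cone $AQ$ defines a chart $\sigma:\mathbb C^n\to Y$, and
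$$\pi\circ\sigma=\Phi,\qquad \Phi_i(x)=\prod_jx_j^{a_{ij}}.\tag{1.2.2}$$

Let $B$ be the ball of radius $\varepsilon$ about $0$, and let $|t|<\varepsilon$. Put
$$\sigma_t(x)=\sigma(x_1+t,\dots,x_n+t),\qquad \Phi_t=\pi\circ\sigma_t.$$
The map $\Phi$ vanishes to order at least $n$. So for small $\varepsilon$ every $\Phi_t$ is a contraction of $\bar B$ into $\frac12B$.

Identify the two boundary components of $\pi^{-1}(\bar B)\setminus\sigma_t(B)$ by $\sigma_t\circ\pi$, which is biholomorphic near $\pi^{-1}(\partial B)$. We obtain a compact manifold $X_t$. The gluing is holomorphic in $t$, so the $X_t$ form a family.

Let $\tilde X_t$ be the cyclic cover made of an infinite chain of these pieces. We describe its inner half. Put $B_1=\pi^{-1}(B)$ and $\iota_1=\sigma_t$. Let $B_{N+1}$ be obtained from $B_N$ by replacing the ball $\iota_N(B)$ with $\pi^{-1}(B)$. Let $\iota_{N+1}$ be the map $\sigma_t$ into this new copy of $\pi^{-1}(B)$. We get modifications $\pi_N:B_N\to B$ with $\pi_N\circ\iota_N=\Phi_t^N$, and
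$$B_{N+j}\to B_N\quad\text{sends}\quad\iota_{N+j}(x)\ \text{ to }\ \iota_N(\Phi_t^j(x)).\tag{1.2.3}$$

The sets $U_N=B_N\setminus\iota_N(\bar B)$ increase to an open subset $U$ of $\tilde X_t$. Any compact subset of $\tilde X_t$ can be moved into $U$ by a deck transformation. The maps $\pi_N$ fit together into a holomorphic map $\varpi:U\to B$.

*1.3. The central fiber.*

Here $t=0$, so every $\pi_N$ is toric and is biholomorphic over $B\setminus\{0\}$. The next lemma is a dual form of the Newton polyhedron argument of [Iv-2], Lemma 1.3.1.

**Lemma 1.3.1.** *Let $k<n$, let $h:\Delta^k\to B$ be holomorphic and not identically zero, and let $K\subset\Delta^k$ be compact. For some $N$ the meromorphic mapping $h^{(N)}=\pi_N^{-1}\circ h$ sends $K$ into $U_N$.*

*Proof.* Step 1. *For large $N$ the point $\iota_N(0)$ is not in $h^{(N)}(K)$.*

Suppose that it is. Then there are points $s_j$ converging to a point of $K$, and points $x_j\to0$, with $h(s_j)=\Phi^N(x_j)$. We may take the $s_j$ outside the zero sets of those components of $h$ which are not identically zero.

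A value of $\Phi^N$ is either zero or has no zero coordinate. So no component of $h$ vanishes identically, and coordinatewise
$$-\log|h(s_j)|=A^N(-\log|x_j|).\tag{1.3.1}$$
All coordinates of $-\log|x_j|$ tend to $+\infty$.

Resolve the divisor of $h_1\cdots h_n$ over a neighborhood of $K$, see [B-M]. In finitely many charts each $h_i$ becomes a unit times a monomial in $k$ variables. So, near $K$, the vector $-\log|h|$ stays within bounded distance of a finite union of rational subspaces of dimension at most $k$. These subspaces do not depend on $N$. By (1.3.1) one of them meets the interior of $A^NQ$. For large $N$ this contradicts (1.2.1).

Step 2. Fix $N$ as in Step 1. The compact set $h^{(N)}(K)$ misses $\iota_N(\Phi^j(\bar B))$ for large $j$. By (1.2.3), $h^{(N+j)}(K)$ misses $\iota_{N+j}(\bar B)$. q.e.d.

We now prove that $X_0$ has $(E_k)$ for $k<n$. Let $f:H^k(r)\to X_0$ be meromorphic. Lift it and restrict it to a figure $H'\Subset H^k(r)$, with polydisk $\Delta'$. We may assume that $\tilde f(H')\subset U$. The mapping $h=\varpi\circ\tilde f$ is holomorphic, and by Hartogs' theorem it extends to $h:\Delta'\to B$.

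**Case 1.** $h\not\equiv0$. Then $\tilde f$ agrees with $h^{(N)}$ for large $N$. By Lemma 1.3.1 it extends, with values in $U$, to every relatively compact subpolydisk of $\Delta'$.

**Case 2.** $h\equiv0$. Then $\tilde f(H')$ lies in one irreducible component of $\varpi^{-1}(0)$. Such a component is a complete toric variety contained in $U$. Indeed, a component of $\pi_N^{-1}(0)$ meets the chart $\iota_N$ in a coordinate hyperplane or not at all. The strict transforms of the coordinate hyperplanes miss $\sigma(\mathbb C^n)$, because $AQ\setminus\{0\}$ lies in the interior of $Q$. So after one more modification the component lies in $U_{N+1}$.

Apply Levi's extension theorem to generators of the function field of the Zariski closure of $\tilde f(H')$. This extends $\tilde f$ to $\Delta'$.

*1.4. The other fibers.*

Let $t\ne0$ and let $b$ be the fixed point of $\Phi_t$. Since $\Phi_t(0)\ne0$, we have $b\ne0$. Thus $\pi^{-1}(b)=\{\sigma_t(b)\}$, and by induction $\pi_N^{-1}(b)=\{\iota_N(b)\}$. It follows that $b\notin\varpi(U)$.

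Over $B\setminus\Phi_t^N(\bar B)$ the map $\varpi$ coincides with $\pi_N$. Hence $\varpi:U\to B\setminus\{b\}$ is a proper modification, biholomorphic outside the discrete set $\{\Phi_t^j(0)\}_{j\ge0}$.

Restrict $\varpi^{-1}$ to a two-dimensional plane through $b$. We get a meromorphic mapping of a punctured two-ball into $\tilde X_t$, whose values leave every compact set as we approach $b$. By $(*)$, $X_t$ does not have $(E_2)$. Theorem 1 is proved.

## 2. Bending a half-space.

In §1 the points of $(\mathbb C^*)^n$ which $\Phi$ attracts to the origin form a half-space in the variables $\log|x_i|$. Its defining linear form is multiplied by the Perron eigenvalue under $\Phi$. The picture below is similar, but has a nilpotent lattice in place of $\mathbb Z^n$. The boundary then acquires a Levi form, which we can make depend on $t$.

*2.1. The group.*

The matrix used in [Iv-2] has characteristic polynomial $x^3-4x^2+3x-1$. It is irreducible, with one real root $\mu>1$ and two nonreal roots $\nu,\bar\nu$. The embeddings $\mu\mapsto\mu$ and $\mu\mapsto\nu$ make $R=\mathbb Z[\mu]$ a lattice in $\mathbb R\times\mathbb C$. The number $\mu$ is a unit of $R$.

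For a commutative ring $K$ let $N(K)=K^3\times K^{2p+2}$, with the group law
$$(a,b,c,x)(\tilde a,\tilde b,\tilde c,\tilde x)=\big(a+\tilde a,\ b+\tilde b,\ c+\tilde c+2(b\tilde a-a\tilde b),\ x+\tilde x\big).\tag{2.1.1}$$
A unit $s$ of $K$ acts on it by the automorphism $\delta_s(a,b,c,x)=(sa,sb,s^2c,s^2x)$.

The subgroup $N(R)$ is discrete and cocompact in $N(\mathbb R)\times N(\mathbb C)$, and is invariant under $(\delta_\mu,\delta_\nu)$. Choose a logarithm of $\nu$, and let $u\in\mathbb R$ act by $(\delta_{\mu^u},\delta_{\nu^u})$. Then
$$\Gamma=N(R)\rtimes\mathbb Z\ \subset\ G=\big(N(\mathbb R)\times N(\mathbb C)\big)\rtimes\mathbb R\tag{2.1.2}$$
is a cocompact lattice in a contractible solvable Lie group.

*2.2. The domains.*

Let $e_0,\dots,e_{p+1}$ be the standard basis of $\mathbb C^{p+2}$, with coordinates $w_0,\dots,w_{p+1}$. Denote by $V_1(t),\dots,V_{2p+2}(t)$ the vectors
$$e_1,\dots,e_{p+1};\qquad ie_j+\beta_je_{p+1}\ \ (1\le j\le p);\qquad ie_0-2\sum_j\alpha_je_j+i\Big(\sum_j\alpha_j\beta_j\Big)e_{p+1}.\tag{2.2.1}$$
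They depend holomorphically on $t$. Together with $e_0$ they are linearly independent over $\mathbb R$, as one sees from the imaginary parts of the last $p+1$ of them. Put
$$\ell_t(w)=\operatorname{Im}w_{p+1}-\sum_{j=1}^p\operatorname{Im}\beta_j\,\operatorname{Im}w_j-\kappa\operatorname{Im}w_0.\tag{2.2.2}$$

The form $\ell_t$ vanishes on $e_0$ and on all $V_l(t)$. For the last vector in (2.2.1) this follows from the identity
$$\operatorname{Re}(\alpha\bar\beta)=\operatorname{Re}(\alpha\beta)+2\operatorname{Im}\alpha\operatorname{Im}\beta.$$
Hence $e_0,V_1(t),\dots,V_{2p+2}(t)$ is a real basis of $\ker\ell_t$.

On $\mathbb C\times\mathbb C^{p+2}$ define
$$\rho_t(z,w)=\ell_t(w-i|z|^2e_0)=\ell_t(w)+\kappa(t)|z|^2,\qquad D_t=\{\rho_t<0\}.\tag{2.2.3}$$
With $\zeta=a+ib$, let $(a,b,c,x)\in N(\mathbb R)$ act by
$$(z,w)\mapsto\Big(z+\zeta,\ \ w+(c+2i\bar\zeta z+i|\zeta|^2)e_0+\sum_lx_lV_l(t)\Big).\tag{2.2.4}$$
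Composing two such maps gives the law (2.1.1). Let $\delta_s$, for $s>0$, act by $(z,w)\mapsto(sz,s^2w)$. This is compatible with the action of $\delta_s$ on $N(\mathbb R)$.

**Lemma 2.2.1.** *The group $N(\mathbb R)\rtimes\mathbb R_{>0}$ acts simply transitively on $D_t$.*

*Proof.* Put $\omega=w-i|z|^2e_0$. In the variables $(z,\omega)$ the map (2.2.4) becomes
$$(z,\omega)\mapsto\Big(z+\zeta,\ \ \omega+\big(c-2\operatorname{Im}(\bar\zeta z)\big)e_0+\sum_lx_lV_l(t)\Big).$$
So $N(\mathbb R)$ acts simply transitively on each level set of $\rho_t=\ell_t(\omega)$. Finally, $\rho_t\circ\delta_s=s^2\rho_t$. q.e.d.

Put $\tilde X_t=D_t\times N(\mathbb C)\subset\mathbb C^{3p+8}$. Let $N(\mathbb C)$ act on the second factor by left translations, and let $u\in\mathbb R$ act on the two factors by $(\delta_{\mu^u},\delta_{\nu^u})$. Then $G$ acts simply transitively on $\tilde X_t$ by complex affine maps, and each of these maps depends holomorphically on $t$.

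The union $\mathcal D$ of the sets $\{t\}\times\tilde X_t$ is open in $T\times\mathbb C^{3p+8}$. The point $o$ given by $z=0$, $w=-ie_{p+1}$ and the unit of $N(\mathbb C)$ lies in every $\tilde X_t$. The map $(t,g)\mapsto(t,g\cdot o)$ is an equivariant diffeomorphism $T\times G\to\mathcal D$. Therefore $\Gamma\backslash\mathcal D\to T$ is a family, with fibers
$$X_t=\Gamma\backslash\tilde X_t\cong\Gamma\backslash G.$$

*2.3. Proof of Theorem 2.*

(a) Let $\kappa(t)\ge0$, so that $\rho_t$ is plurisubharmonic. A meromorphic mapping $f:H^k(r)\to X_t$ lifts to $\tilde X_t$. The lift is holomorphic, because $\mathbb C^{3p+8}$ has no compact analytic subsets of positive dimension. By Hartogs' theorem it extends to $F:\Delta^k\to\mathbb C^{3p+8}$.

The function $\rho_t\circ F$ is negative on $H^k(r)$. By the maximum principle in the last variable it is negative on $\Delta^k$. So $F$ takes values in $\tilde X_t$, and its projection to $X_t$ extends $f$.

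(b) Let $\kappa(t)<0$. Consider the linear map
$$j:\mathbb C^2\to\mathbb C^{3p+8},\qquad j(z,w)=\big(z,\ |\kappa(t)|\,w\,e_{p+1},\ 0\big).$$
By (2.2.3), $j^{-1}(\tilde X_t)$ is the domain $P=\{\operatorname{Im}w<|z|^2\}$. Let $f:P\to X_t$ be the projection of $j|_P$.

Suppose that $f$ extends meromorphically to a ball about a point $b\in\partial P$. The extension lifts to a holomorphic mapping into $\tilde X_t$. After a deck transformation the lift equals $j$ on an open set, hence on the whole ball. But $j(b)\notin\tilde X_t$, a contradiction.

In the coordinates $(2w+i/2,\ z)$ the figure $H^2(1/4)$ is contained in $P$. Its bidisk contains the point $z=w=0$ of $\partial P$. So $X_t$ does not have $(E_2)$. q.e.d.

**Remark.** Omit the variables $x$ and $w_1,\dots,w_{p+1}$, and take $\rho=\operatorname{Im}w_0-|z|^2$. The same construction gives a single five-dimensional solvmanifold with universal cover $P\times\mathbb C^3$. It does not have $(E_2)$.

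## 3. Threefolds.

In this section the part missing from the cover is a divisor. The question becomes whether the exceptional curves of a mapping can reach it.

*3.1. A criterion.*

Let $L$ be a holomorphic line bundle on a compact Kähler manifold $S$, and let $L^*$ be the complement of its zero section. Put $X(S,L)=L^*/(v\sim2v)$.

**Lemma 3.1.1.** *If $L$ has degree zero on every rational curve in $S$, then $X(S,L)$ has $(E)$. Otherwise it does not have $(E_2)$.*

*Proof.* Suppose first that $\gamma:\mathbb P^1\to S$ satisfies $\gamma^*L=\mathcal O(d)$ with $d\ne0$. The pull-back of $\gamma^*L$ to $\mathbb C^2\setminus\{0\}$ has a nowhere vanishing section which is homogeneous of degree $-d$. This section is a holomorphic mapping $\mathbb C^2\setminus\{0\}\to L^*$, whose norm tends to $0$ or to $\infty$ at the origin. Now apply $(*)$.

Suppose next that all degrees vanish, and let $f:H^k(r)\to X(S,L)$ be meromorphic. Compactify $L^*$ to the Kähler manifold $\bar L=\mathbb P(L\oplus\mathcal O)$, with disjoint boundary divisors $Z_0$ and $Z_\infty$. The bundle $\mathcal O(Z_0-Z_\infty)$ is the pull-back of $L$. By [Iv-1] the lift of $f$ extends to a meromorphic mapping $F:\Delta^k\to\bar L$. We must show that $F$ misses $Z_0\cup Z_\infty$.

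Step 1. The analytic set $F^{-1}(Z_0\cup Z_\infty)$ does not meet $H^k(r)$. It therefore contains no hypersurface. Otherwise the reciprocal of an equation of that hypersurface would contradict Hartogs' theorem.

Step 2. Let $\Delta'\Subset\Delta^k$ be a polydisk. By [Hi] there is a finite composition $\tau:\hat\Delta\to\Delta'$ of blowings-up with smooth centers such that $F\circ\tau$ is holomorphic. Put
$$Z=(F\circ\tau)^*(Z_0-Z_\infty).$$
This divisor has degree zero on every rational curve in $\hat\Delta$. By Step 1 its direct image in $\Delta'$ is zero.

Step 3. Evaluate $Z$ on lines in the fibers of the last blowing-up. This shows that $Z$ is the pull-back of its direct image $Z'$ under that blowing-up.

Every rational curve lifts through a blowing-up with smooth center. One takes the strict transform or, for a curve in the center, a section of a projective bundle over $\mathbb P^1$. Hence $Z'$ again has degree zero on all rational curves. Descending to $\Delta'$, we find that $Z=0$.

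The pull-backs of $Z_0$ and $Z_\infty$ have disjoint supports, so both vanish. q.e.d.

*3.2. Failure of closedness.*

Let $M$ be the blowing-up of an abelian threefold along a smooth curve. Let $\mathcal E$ be the exceptional divisor, and put $L=\mathcal O(\mathcal E)$. The only rational curves in $M$ are the fibers of the ruling of $\mathcal E$, and $L$ has degree $-1$ on them.

Embed $M$ in a projective space by $H-\mathcal E$, where $H$ is pulled back from a sufficiently ample divisor. The fibers of $\mathcal E$ become lines. Fix one of them and call it $C$.

A general hyperplane section $S_0$ containing $C$ is smooth. Outside $C$ this is Bertini's theorem. A singularity at a given point of $C$ imposes two further conditions on the hyperplane, while $C$ has dimension one.

Containing a given line imposes two conditions on a hyperplane. So the hyperplanes containing some fiber of $\mathcal E$ form a proper algebraic subset. Take a pencil $\{S_t\}$ through $S_0$ which does not lie in this subset. For small $t$ the surface $S_t$ is smooth, and for small $t\ne0$ it contains no rational curve.

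The threefolds $X_t=X(S_t,L|_{S_t})$ form a family. Lemma 3.1.1 gives Theorem 3(a).

*3.3. Failure of openness.*

We use the surjectivity of the period map and the local Torelli theorem for K3 surfaces, and the fact that these surfaces are Kähler, see [Hu].

Let $e_1,f_1$ and $e_2,f_2$ be standard bases of two orthogonal hyperbolic planes in the K3 lattice. Put
$$c=e_1-2f_1,\qquad u=e_2,\qquad d_j=e_1-f_1+ju.\tag{3.3.1}$$
Then
$$c^2=-4,\qquad u^2=c\cdot u=0,\qquad d_j^2=-2,\qquad c\cdot d_j=-3.$$

The orthogonal complement of $c$ and $u$ contains positive two-planes. A very general period in it gives a K3 surface $S_0$ with Picard group $\mathbb Zc\oplus\mathbb Zu$. An irreducible curve on $S_0$ has square at least $-2$, so its class is a multiple of $u$. Thus $c$ has degree zero on all curves of $S_0$.

Take a deformation $\{S_t\}$ over a disk whose periods $\omega(t)$ satisfy $\omega(t)\cdot c\equiv0$ and $\omega(t)\cdot u\not\equiv0$. The class $c$ is of type $(1,1)$ on all fibers, and the second direct image of $\mathcal O$ is locally free. By the exponential sequence, $c$ is the Chern class of a line bundle $L$ on the total space. Put $X_t=X(S_t,L|_{S_t})$. By Lemma 3.1.1, $X_0$ has $(E)$.

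The functions $\omega(t)\cdot d_j/j$ converge to $\omega(t)\cdot u$, which vanishes at $t=0$. By Hurwitz's theorem they have zeros $t_j\to0$. These zeros are not $0$, because $d_j$ is not in the Picard group of $S_0$. By Riemann–Roch one of the classes $\pm d_j$ is effective on $S_{t_j}$.

Now every effective class $d$ with $d^2=-2$ is a sum of classes of smooth rational curves. We recall the argument. Some component $C$ of $d$ has $d\cdot C<0$, so $C$ is a smooth rational curve with $C^2=-2$. The class $d'=d+(d\cdot C)C$ again has square $-2$, so one of $\pm d'$ is effective.

If $-d'$ is effective, then $d$ and $-d'$ add up to a multiple of the rigid curve $C$, and so $d=C$. Otherwise $d'$ is effective, and its area is smaller than that of $d$ by at least the area of $C$. Areas of curves are bounded below, so the process stops.

Since $c\cdot d_j\ne0$, the bundle $L$ has nonzero degree on some rational curve in $S_{t_j}$. By Lemma 3.1.1, $X_{t_j}$ does not have $(E_2)$. This proves Theorem 3(b). q.e.d.
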